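# Collective Chaos at Finite Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exponent characterizing collective motion is defined from one unperturbed record of the mean field, read at resolution $\Delta$. For $N$ globally coupled expanding maps, and for general smooth maps with arbitrarily weak noise, it is proved to converge to an explicit function of $\Delta\sqrt N$, with the long-time limit taken before the thermodynamic limit. The plateau of this function equals the sum of the positive collective Lyapunov exponents, whatever the dimension of the collective motion. For expanding maps, the microscopic chaos is resolved only at a scale exponentially small in $N$.

---

A macroscopic variable of a large chaotic system may obey a chaotic law of its own. An observer, however, has only one record of this variable, of finite precision, and it comes from a finite system that amplifies every microscopic error. Which of the two kinds of chaos does such a record show at a given precision?

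Shibata and Kaneko [1], and independently Cencini et al. [2], followed finite perturbations of globally coupled maps. Their simulations indicate a collective exponent above a scale $\Delta_m\sim N^{-1/2}$. The law fitted in [1] postulates that such a window of scales exists and that the motion in it is low-dimensional, and its use on measured data is left open. Here we prove the separation of scales for an exponent computed from the record alone. We obtain the whole crossover function and the prefactor of $\Delta_m$, without either postulate.

We consider the heterogeneous globally coupled map
$$
x_{n+1}(i)=f_{a(i)}(x_n(i),h_n)+\sigma w_n(i),\qquad h_n=\frac1N\sum_{j=1}^N\phi_{a(j)}(x_n(j)),\tag{1}
$$
with $x_n(i)\in\mathbb R/\mathbb Z$. The parameters $a(i)$ lie in a compact metric space, and their empirical distribution $\pi_N$ converges to $\pi$. The functions $f_a(x,u)$, $u\in\mathbb R$, and $\phi_a(x)$ are smooth. They and their derivatives are jointly continuous in $(a,x,u)$, and each derivative is uniformly bounded. Two classes are treated.

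* *Deterministic class:* $\sigma=0$ and $\gamma:=\inf\partial_xf-\sup|\partial_uf|\,\sup|\phi'|>1$.
* *Noisy class:* $\sigma>0$ is fixed, the $w_n(i)$ are independent standard Gaussians, and $f$ is unrestricted.

The noisy class contains the model of [1] with arbitrarily weak noise: take $f_a=(1-\epsilon)\phi_a(x)+\epsilon u$, with $\phi_a=1-ax^2$ on $[-1,1]$ continued smoothly to a longer circle. In both classes (1) has a unique stationary density $\rho_N$, which is positive, continuous and ergodic. We work in this stationary state.

Collective motion in such systems has long been studied numerically [3,4,5]. Among rigorous results, Cheng [6] proved a central limit theorem over a fixed number of steps at weak coupling. Ahmad and Tanzi [7] sent $N\to\infty$ before $n\to\infty$, and expressed the growth of infinitesimal macroscopic errors through the linearized self-consistent Perron–Frobenius equation. The uniform-in-time bounds of [8] rest on a contraction estimate. None of these describes the stationary state of a finite system with a chaotic mean field.

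The ordinary Lyapunov exponents do not answer our question. In the deterministic class all $N$ of them are at least $\log\gamma$, whatever the mean field does. Their sum $\Lambda_m$, the Kolmogorov–Sinai entropy, is of order $N$. We therefore keep a finite scale, but put it in the observation. Let $S$ denote entropy and let $\xi$ be a standard Gaussian vector independent of $X$. Define
$$
I_X(\Delta)=S(X+\Delta\xi)-S(\Delta\xi),\qquad R_N(\Delta)=\lim_{T\to\infty}\frac1T I_{(h_0,\dots,h_{T-1})}(\Delta).\tag{2}
$$
This information rate is a version of the $\epsilon$-entropy [9], and it is nonincreasing in $\Delta$. For the blurred record $y_n=h_n+\Delta\xi_n$,
$$
R_N(\Delta)=S(y_0\mid y_{-1},y_{-2},\dots)-\tfrac12\log(2\pi e\Delta^2).
$$
Thus $e^{R_N}$ is the factor by which the uncertainty of the best one-step forecast exceeds the resolution. By ergodicity, one infinite record determines it.

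To describe the limit $N\to\infty$, drive a single element with a prescribed input $u=(u_n)$, starting from the uniform density in the remote past. Let $m_n(u)$ be the mean of $\phi_a(x_n)$, and $C_{nk}(u)$ the covariance of $\phi_a(x_n)$ and $\phi_a(x_k)$, both then averaged over $a$ with $\pi$. The collective equation and its linearization are
$$
u_n=m_n(u),\qquad A(u)v=0,\qquad A_{nk}=\delta_{nk}-\frac{\partial m_n}{\partial u_k}.\tag{3}
$$
This is the self-consistent Perron–Frobenius equation with the densities eliminated. Since $m_n$ depends only on $u_k$ with $k<n$, the matrix $A$ is lower triangular with unit diagonal.

We use the standard loss of memory of a driven element, uniformly in $a$ and $u$. For some $\theta<1$, a product of $k$ one-element Perron–Frobenius operators $P_u$ contracts zero-mean functions by $K\theta^k$ in $C^1$, $C^2$ and $C^3$. Images of the uniform density are bounded in these norms and bounded away from zero. In the noisy class this is Doeblin's theorem together with Gaussian smoothing. In the deterministic class it follows from the Lasota–Yorke inequality and contraction of the cone of log-Lipschitz densities [10].

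The function $\partial_uP_u\rho=-\partial_xP_u(\rho\,\partial_uf)$ has zero mean and costs one derivative. Differentiating the products of operators therefore gives, for $k\le n$ and $l<n$,
$$
|A_{nk}|+|C_{nk}|\le K\theta^{n-k},\qquad |\partial_{u_l}A_{nk}|+|\partial_{u_l}C_{nk}|\le K\theta^{\,n-\min(k,l)}.\tag{4}
$$
If the element is instead started from the uniform density at time $0$, these bounds persist, and $m_n,A_{nk},C_{nk}$ change by at most $K\theta^n$.

Let $\nu_N$ be the law of the sequence $(h_n)_{n\in\mathbb Z}$. By compactness we may pass to a subsequence along which $\nu_N\to\nu$, and all limits below are taken along it. The equation $A(u)v=0$ advances histories $(v_{-1},v_{-2},\dots)$ in the Hilbert space $\mathcal H$ with norm $\|v\|^2=\sum_k\theta^kv_{-k}^2$. One step is a shift of norm $\sqrt\theta$ plus an operator of rank one. Hence only finitely many of its Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$ are nonnegative. These are the *collective* exponents, and we set
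$$
\Lambda_C=\int\sum_j\max(\lambda_j,0)\,d\nu .
$$
When only one of them is positive, $\Lambda_C$ is the quantity that the exponent $\lambda_C$ of [1] is meant to measure. Write $[M]_\ell$ for the principal submatrix of $M$ with indices $0,\dots,\ell-1$.

**Theorem 1.** *In both classes $\nu$ is carried by solutions of $u_n=m_n(u)$, and for every $s>0$,*
$$
\lim_{N\to\infty}R_N\!\left(\frac{s}{\sqrt N}\right)=\mathcal R(s):=\inf_{\ell\ge1}\frac1{2\ell}\int\log\det\!\left[AA^{\mathsf T}+s^{-2}C\right]_\ell\,d\nu .\tag{5}
$$

**Theorem 2.** *(a) $\mathcal R(s)$ decreases to $\Lambda_C$ as $s\to\infty$.*

*(b) As $s\to0$, $\mathcal R(s)+\log s$ tends to $\log\beta:=\inf_\ell\frac1{2\ell}\int\log\det[C]_\ell\,d\nu$. If $\beta>0$, the two asymptotes therefore meet at*
$$
\Delta_m=\beta\,e^{-\Lambda_C}N^{-1/2}.
$$

*(c) Suppose that $\nu$ is carried by a hyperbolic attractor $\mathcal K$. By this we mean a compact invariant set of solutions whose histories form an asymptotically stable set, in the product topology, and on which $A(u)$ has a uniformly bounded inverse on $\ell^2(\mathbb Z)$. Then $R_N(\Delta_N)\to\Lambda_C$ whenever $N^{-1/2}\ll\Delta_N\ll1$.*

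Only (c) assumes anything about the collective motion. By (a), monotonicity and a diagonal argument, a plateau of diverging logarithmic width always exists. Its height is zero for an attracting cycle or torus. By (b), the record looks like noise below $\Delta_m$. The next result shows how far down this continues.

**Theorem 3.** *In the deterministic class, assume that for all $a,u$ and almost every $z$, the function $\psi_a=\phi_a'/\partial_xf_a$ takes distinct values at the preimages of $z$ under $f_a(\cdot,u)$. Then there are constants $0<\alpha_-\le\alpha_+$ such that*
$$
R_N(e^{-\alpha N})=\begin{cases}\alpha N+o(N),&0<\alpha\le\alpha_-,\\ \Lambda_m+o(N),&\alpha\ge\alpha_+.\end{cases}
$$

Relations between information rates and unstable exponents are known for linear feedback systems [11], and Matsumoto and Sasa [12] have studied one for the chemical master equation. Part (a) is of this type. The main work here is to derive (5) from (1), where there may be no noise at all and the time is infinite at fixed $N$.

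We begin with some conventions. The constants $K,c>0$ are independent of $N$, $T$ and the parameter $\delta$ below, while $K'$ may depend on $\delta$ and $s$. The symbol $o(1)$ refers to $T\to\infty$ followed by $N\to\infty$. We write $g_\eta$ for the centered Gaussian density with covariance $\eta^2$ times the identity, $g=g_1$, and $\mathcal N(\cdot\,;\Gamma)$ for the one with covariance $\Gamma$.

The relative entropy $D(X\|q)$ is used for any finite measure $q$. It does not increase under a map, and it satisfies
$$
E\Psi(X)\le D(X\|q)+\log\int e^\Psi dq .\tag{6}
$$
We also need a continuity estimate:
$$
E|X-X'|^2\le T\Delta^2\tau^2,\quad\tau\le\tfrac12\quad\Longrightarrow\quad|I_X(\Delta)-I_{X'}(\Delta)|\le2T\tau .\tag{7}
$$
To prove it, split the observation noise into two independent parts. This gives $I_X(\Delta)\le I_{X'}(\sqrt{1-\tau}\,\Delta)+I_{X-X'}(\sqrt\tau\,\Delta)$. The last term is at most $T\tau/2$, by the Gaussian capacity bound. The preceding one is at most $I_{X'}(\Delta)-\frac T2\log(1-\tau)$, since adding noise increases entropy.

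The first step is to show that a small noise in the feedback costs little entropy. Fix $0<\delta<1/2$ and put $\eta=\delta/\sqrt N$. Let $E^u$ refer to $N$ independent elements, started from the uniform density and driven by $u$, and let $H_n$ be their mean field.

**Lemma 1.** *There is a random vector $U\in\mathbb R^T$, defined together with $h$, such that $\|U_n-h_n\|_{L^k}\le K_k\eta$ for every $k$, and*
$$
D(U\|p)\le\log\sup\rho_N+K\delta^2T,\qquad p(u)=E^u\prod_{n<T}g_\eta(u_n-H_n).
$$

*Proof.* Modify (1) by starting from the uniform density and feeding back $h_n+e_n$, where $e$ has density $g_\eta$. The sequence fed back then has density $p$. Take $e$ independent of the true system.

In the noisy class put $U=h+e$. Shifting the input by $e_n$ costs each element a relative entropy of at most $Ke_n^2/\sigma^2$ in that step. Summing proves the claim.

In the deterministic class we shadow the true orbit by a modified one. Let $F_{e_n}$ be one modified step, lifted to $\mathbb R^N$, and let $F=F_0$. Its derivative is the diagonal matrix $(\partial_xf_{a(i)})$ plus the rank-one matrix $N^{-1}(\partial_uf_{a(i)}\,\phi'_{a(j)})$. Hence $F_{e_n}^{-1}$ exists and contracts by $1/\gamma$ in both $\ell^1$ and $\ell^\infty$. Moreover,
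$$
\det DF_{e_n}=J\prod_i\partial_xf_{a(i)},\qquad J=1+\frac1N\sum_i\psi_{a(i)}\,\partial_uf_{a(i)}\in[c,2].\tag{8}
$$

Given the lifted true orbit, set $x^e_T=x_T$ and $x_n^e=F_{e_n}^{-1}(x^e_{n+1})$. Put $U_n=h(x_n^e)+e_n$. The map $x_0\mapsto x_0^e$ commutes with integer translations, so it is a diffeomorphism of the torus. The density of $x_0^e$ given $e$ is
$$
\rho_N(x_0)\,e^{\mathcal J(e)-\mathcal J(0)},\qquad\mathcal J(e)=\sum_n\log\det DF_{e_n}(x_n^e).
$$
Since $U$ is the sequence fed back when the modified system starts at $x_0^e$, we get
$$
D(U\|p)\le\log\sup\rho_N+E[\mathcal J(e)-\mathcal J(0)].
$$

Differentiate the recursion along the segment $te$, $0\le t\le1$. With $\hat e_n=\sum_{k\ge n}\gamma^{n-k}|e_k|$, this gives
$$
\|\dot x_n\|_\infty\le K\hat e_n,\qquad\|\ddot x_n\|_\infty\le\gamma^{-1}\|\ddot x_{n+1}\|_\infty+K\hat e_n^2 .
$$
The first bound controls $U_n-h_n$. By (8), the two together give $|\ddot{\mathcal J}|\le KN\sum_n\hat e_n^2\le KN|e|^2$. The first-order term of $\mathcal J(e)-\mathcal J(0)$ is linear in $e$, with coefficients depending only on $x_0$, so its mean is zero. The remainder has mean at most $KN\eta^2T$. ∎

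Next we compare $p$ with a Gaussian expression. Let $G$ be an even integer close to $(\log N)^2$, and put $L=G^2$ and $d=L-G$. Take $T$ to be a multiple of $L$ and divide time into blocks $B$ of length $L$. The first $G$ steps of a block are its *gap*, and the other $d$ steps are its *core*.

Bars denote quantities computed with $\pi_N$, for elements started from the uniform density at the beginning of the block. For $u\in\mathbb R^L$ define
$$
\zeta(u)=\sqrt N\,(u-\bar m(u))_{\rm core},\qquad\Gamma(u)=\bar C(u)_{\rm core}+\delta^2 .
$$
Let $\bar A(u)$ be the $d\times L$ Jacobian matrix of $\zeta/\sqrt N$. Call $u$ *good* if $|\zeta(u)|\le L^2$, and *bad* otherwise. Set
$$
q(u)=\begin{cases}g(u_{\rm gap})\,N^{d/2}\,\mathcal N(\zeta(u);\Gamma(u)),&u\text{ good},\\ e^{-L^2}g(u),&u\text{ bad}.\end{cases}\tag{9}
$$

The first expression, taken over all of $\mathbb R^L$, is a probability density. Indeed, $\Gamma_{nk}$ depends only on inputs before time $\max(n,k)$, so row $n$ of its Cholesky factor $\mathsf L$ depends only on inputs before time $n$. The change of variables $u_{\rm core}\mapsto\mathsf L^{-1}\zeta$ is therefore triangular, and it produces a standard Gaussian independent of $u_{\rm gap}$. In particular $q$ has mass at most $2$. Let $q^\otimes$ be the product of $q$ over the blocks.

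**Lemma 2.** $D(U\|q^\otimes)\le(K\delta^2+o(1))\,T$.

*Proof.* Since $H_n$ is bounded,
$$
g_\eta(u_n-H_n)\le K\eta^{-1}g(u_n)\,e^{-(u_n-H_n)^2/4\eta^2}.\tag{10}
$$
In the gaps we use this bound without its last factor. Let $\Phi_j$ be the product of $g_\eta(u_n-H_n)$ over the core of block $j$.

We first decouple the blocks. Put $t_j=jL+G/2$, extending $u$ by zeros when necessary. In the noisy class let $\mathcal G_j$ be the past up to $t_j$. In the deterministic class fix one driven reference orbit for each element. Partition that element's initial circle by the preimages of the reference point at time $t_j$, and let $\mathcal G_j$ be generated by these partitions. In both classes $\mathcal G_j$ increases with $j$, and the elements are independent given $\mathcal G_j$.

In the deterministic class, the conditional density at time $t_j$ is uniformly log-Lipschitz on the circle cut at the reference point. By cone contraction, or by Doeblin's theorem in the noisy class, the density $G/2$ steps later is within a factor $1\pm K\theta^{G/2}$ of the barred one. Since $N\theta^{G/2}\to0$,
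$$
E^u[\Phi_j\mid\mathcal G_j]\le2\bar E\Phi_j .
$$

In the noisy class $\Phi_j$ is $\mathcal G_{j+1}$-measurable. In the deterministic class, positions in block $j$ vary by at most $\gamma^{-G/2}$ on an atom of $\mathcal G_{j+1}$. There $\log\Phi_j$ varies by at most $\omega_j=N^{-1}\sum_{n\in B}(1+|u_n|)$. Replace each $\Phi_j$ by its supremum on these atoms, and condition successively, starting from the last block. This gives
$$
E^u\prod_j\Phi_j\le\prod_j2e^{\omega_j}\bar E\Phi_j .
$$

In a single block, $\bar E\Phi=N^{d/2}\bar E g_\delta(\zeta-Z)$, where $Z=\sqrt N(H-\bar m)_{\rm core}$. The vector $Z$ is $N^{-1/2}$ times a sum of independent centered vectors of length at most $K\sqrt L$, and its covariance is $\Gamma-\delta^2$.

Let $u$ be good, and put $z=\Gamma^{-1}\zeta+ik$. Fourier inversion along this contour gives
$$
\bar Eg_\delta(\zeta-Z)=(2\pi)^{-d}\int\bar Ee^{z\cdot Z}\,e^{-z\cdot\zeta+\delta^2z\cdot z/2}\,dk .
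$$
For $|k|\le L^4$, Taylor expansion gives $\log\bar Ee^{z\cdot Z}=\frac12z\cdot(\Gamma-\delta^2)z+O(L^{14}N^{-1/2})$. The integrand then has modulus
$$
(1+o(1))\exp\!\left(-\tfrac12\zeta\cdot\Gamma^{-1}\zeta-\tfrac12k\cdot\Gamma k\right).
$$
For $|k|>L^4$, the inequality $|\bar Ee^{z\cdot Z}|\le\bar Ee^{{\rm Re}\,z\cdot Z}$ gives the same upper bound with $\delta^2|k|^2$ in place of $k\cdot\Gamma k$. That region has relative weight at most $K'^Le^{-\delta^2L^8/4}$. Hence $\bar E\Phi\le2N^{d/2}\mathcal N(\zeta;\Gamma)$.

If $u$ is bad, then $|\zeta_n|>L^{3/2}$ for some $n$. By Hoeffding's inequality, $|Z_n|\le L^{3/2}/2$ except with probability $2e^{-cL^3}$. So (10) gives
$$
\bar E\Phi\le(K/\eta)^Le^{-cL^3}g(u_{\rm core})\le e^{-L^2}g(u_{\rm core}).
$$

Altogether, $p(u)\le\prod_j4(K/\eta)^Ge^{\omega_j}q(u_B)$. Since $G\log N=o(L)$ and $E|U_n|\le K$, the claim follows from Lemma 1. ∎

*Proof of Theorem 1.* Apply (6) with $\Psi$ equal to $L^2$ times the number of bad blocks. The expected fraction of bad blocks is then at most $K/L$. By Lemma 1, (4) and stationarity,
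$$
\max_{n\in\rm core}|h_n-m_n(h)|\to0\quad\text{in probability}.\tag{11}
$$
As $m_n$ is continuous, $\nu$ is carried by solutions of the collective equation.

Now put $V=s\xi$ and $Y=U+V/\sqrt N$. In one block define
$$
r(y,v)=\Big[g(y_{\rm gap})N^{d/2}\mathcal N\big(\zeta(y)-\bar A(y)v;\Gamma(y)\big)+e^{-L^2}g(y)\Big]g_s(v).
$$
For $y=u+v/\sqrt N$, the bounds (4) give
$$
|\zeta(y)-\bar A(y)v-\zeta(u)|\le K\sqrt{L/N}\,|v|^2,\qquad\|\Gamma(y)-\Gamma(u)\|\le K|v|/\sqrt N .
$$
Compare the two cases of (9) with the corresponding terms of $r$, using $\Gamma\ge\delta^2$ and, for good $u$, $|\zeta(u)|\le L^2$. It follows that $\log[q(u)g_s(v)/r(y,v)]$ is at most $K'N^{-1/2}$ times a fixed polynomial in $L,|u|,|v|$. Its expectation at $(U_B,V_B)$ is therefore at most $o(1)$.

The map $(u,v)\mapsto(y,v)$ preserves volume, so the bound of Lemma 2 passes to $(Y,V)$ and $r$. Integrating out $v$ gives
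$$
-\frac TL\log2\le D(Y\|r^\otimes)\le(K\delta^2+o(1))T,\tag{12}
$$
where now $r(y)=r_0(y)+e^{-L^2}g(y)$ and
$$
r_0(y)=g(y_{\rm gap})N^{d/2}\mathcal N(\zeta(y);\Sigma(y)),\qquad\Sigma=\Gamma+s^2\bar A\bar A^{\mathsf T}.
$$
The Cholesky argument applies to $\Sigma$ as well. Thus $r_0$ is a probability density, under which $\zeta\cdot\Sigma^{-1}\zeta$ is $\chi^2_d$ and independent of the gap.

Put $\Theta=\frac12\log\det(2\pi\Sigma/N)$ and $\Psi=-\log r-\Theta$. Then $|\Theta|\le K'L\log N=o(L^2)$. For $|t|\le1/2$,
$$
\int r\,e^{t\Psi}\le2\int r_0^{1-t}e^{-t\Theta}+2e^{-L^2/2}\int g^{1-t}e^{-t\Theta}\le e^{L(t/2+t^2)+o(L)} .
$$
Here the first integral equals $(1-t)^{-d/2}e^{O(G)}$, and the second term is negligible. Using (6) and (12) with $t=\pm\delta$, we find $\sum_BE\Psi(Y_B)=T(\frac12+O(\delta)+o(1))$.

We have $S(Y)=\sum_BE(\Theta+\Psi)-D(Y\|r^\otimes)$. Subtract $\frac T2\log(2\pi es^2/N)$, and use (7) to pass from $U$ to $h$. The result is
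$$
R_N(s/\sqrt N)=\frac1{2L}\big\langle\log\det(\Sigma(Y_B)/s^2)\big\rangle+O(\delta+\delta/s)+o(1),\tag{13}
$$
where the brackets denote expectation averaged over the blocks.

It remains to localize the determinant. For symmetric matrices $M,M'\ge c_1>0$, differentiation along the segment between them gives
$$
|\log\det M-\log\det M'|\le c_1^{-1}\sum_{n,k}|M_{nk}-M'_{nk}|.\tag{14}
$$
We apply this with $c_1=\delta^2/s^2$. By (4), replacing $Y$ by $h$ and removing the bars changes the average of the log-determinant by $o(L)$. Here we use that each entry converges uniformly as $\pi_N\to\pi$, because $h$ ranges over a compact set.

Cut the core into pieces of fixed length $\ell$ and delete the entries between different pieces. By (4) and (14), this costs at most $K'L/\ell$. By stationarity and $\nu_N\to\nu$, the main term of (13) becomes
$$
\frac1{2\ell}\int\log\det\big[AA^{\mathsf T}+s^{-2}(C+\delta^2)\big]_\ell\,d\nu+O(K'/\ell)+o(1).
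$$
The integral is subadditive in $\ell$, by Fischer's determinant inequality. So the limit $\ell\to\infty$ is an infimum. Finally let $\delta\downarrow0$ and exchange the two infima. This proves (5). ∎

*Proof of Theorem 2.* Exchanging infima in (5) gives (b) at once. It also gives
$$
\mathcal R(\infty)=\lim_{\ell\to\infty}\frac1{2\ell}\int\log\det[AA^{\mathsf T}]_\ell\,d\nu.\tag{15}
$$
Let $O_\ell$ send a history in $\ell^2$ to the values $(v_0,\dots,v_{\ell-1})$ determined by $Av=0$. The rows $0,\dots,\ell-1$ of $A$ form the matrix $[A]_\ell\,(-O_\ell,\ \mathbb 1)$, and $\det[A]_\ell=1$. Hence
$$
\det[AA^{\mathsf T}]_\ell=\det(\mathbb 1+O_\ell^{\mathsf T}O_\ell)\in[1,K^\ell].
$$

We use the multiplicative ergodic theorem [13] in the following form. For almost every $u$, the nonnegative exponents $\lambda_1,\dots,\lambda_k$ are the growth rates on a filtration of $\mathcal H$ by closed subspaces. The filtration ends in a subspace $\mathcal V$ of codimension $k$ on which solutions decay exponentially. Volumes in any complement of $\mathcal V$ grow at the rate $\lambda_1+\dots+\lambda_k$.

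Since $\ell^2$ is dense in $\mathcal H$, it has an orthonormal basis $(b_j)$ in which $b_j$ grows at rate $\lambda_j$ for $j\le k$, and $b_j\in\mathcal V$ for $j>k$. Hadamard's inequality bounds our determinant by $\prod_j(1+|O_\ell b_j|^2)$. On $\mathcal V$, the uniform boundedness principle gives $|O_\ell v|\le K(u)\|v\|$ for all $\ell$. Also $\sum_j\|b_j\|^2=\sum_n\theta^n<\infty$. So the factors with $j>k$ have a bounded product, and the determinant grows at a rate at most $2\sum_{j\le k}\lambda_j$.

Conversely, the history at time $\ell$ has squared norm at most $|v|^2+|O_\ell v|^2$. Restricting to the span of $b_1,\dots,b_k$ bounds the determinant below by a constant times the squared volume growth there. Bounded convergence in (15) now proves (a).

In (c), the upper bound follows from (a) and monotonicity. For the lower bound, choose $c_0>0$ with $AA^{\mathsf T}\ge c_0$ on $\mathcal K$. With probability tending to one, the history of $h$ at the start of a core is close to $\mathcal K$. By (11) and asymptotic stability, it stays close throughout the core.

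On that event, every window of fixed length $\ell$ in the core has $AA^{\mathsf T}\ge0.9c_0$. The average of the $\ell$ shifted block-diagonal truncations differs from the full matrix by at most $K/\ell$ in norm, by (4). Taking $\ell$ large, we get $AA^{\mathsf T}(h)\ge3c_0/4$ on the whole core.

Write $\Delta=\Delta_N$, and let $k_n$ be the integer nearest to $\sqrt\Delta\,\xi_n$. Put $Y_n^*=U_n+\Delta\xi_n-\sqrt\Delta\,k_n$. Then $|Y_n^*-U_n|\le\sqrt\Delta$. Since $S(k_n)\to0$, the mutual information satisfies
$$
I(U;Y^*)\le I_U(\Delta)+o(T).
$$
Call $y\in\mathbb R^L$ *regular* if $\bar A\bar A^{\mathsf T}(y)\ge c_0/2$. By the preceding paragraph and (4), $Y^*_B$ is regular with probability tending to one.

For regular $y$, let $Q_y$ be the cube of half-side $\sqrt\Delta$ about $y$. We claim that
$$
q(Q_y)\le e^{o(L)}\det\big(\bar A\bar A^{\mathsf T}(y)\big)^{-1/2}.\tag{16}
$$
On $Q_y$, both $\bar A$ and $\Gamma$ vary by $o(1)$ in operator norm, by (4). Thus $\Gamma(u)$ in (9) may be replaced by $(1+o(1))\Gamma(y)$, at the cost of a factor $e^{o(L)}$.

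Let $\Pi$ be the orthogonal projection onto the $G$-dimensional kernel of $\bar A(y)$. The derivative of $u\mapsto(\zeta(u)/\sqrt N,\Pi u)$ is within $o(1)$ of a fixed matrix with bounded inverse. This map is therefore injective on $Q_y$, with Jacobian $e^{o(L)}\det(\bar A\bar A^{\mathsf T}(y))^{1/2}$. The Gaussian integrates to at most one in the first variable. The second variable ranges over a volume at most $(2\sqrt L)^G=e^{o(L)}$. The bad part of $q$ contributes at most $e^{-L^2}$, which proves (16).

Apply (6) to $(U,Y^*)$, with reference measure $q^\otimes\times{\rm law}(Y^*)$. The relative entropy is $I(U;Y^*)+D(U\|q^\otimes)$. For $\Psi(u,y)$ take the sum, over blocks with $y_B$ regular and $u_B\in Q_{y_B}$, of minus the logarithm of the right side of (16). Each block contributes a factor at most $3$ to $\int e^\Psi$. Hence
$$
\frac1TI_U(\Delta)\ge\frac1{2L}\big\langle 1_{\rm regular}\log\det\bar A\bar A^{\mathsf T}(Y_B^*)\big\rangle-K\delta^2-o(1).
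$$
Localize by (14), now with $c_1=c_0/2$. By (15) and (a), the first term tends to $\Lambda_C$. Passing from $U$ to $h$ by (7) costs $O(\delta/(\Delta\sqrt N))=o(1)$ per step. Letting $\delta\to0$ proves (c). ∎

The microscopic scale is found by counting preimages that give nearly the same mean field. The count resembles the moment method for random number partitioning [14].

*Proof of Theorem 3.* Let $\Delta=e^{-\alpha N}$, and let $R^*$ be the entropy rate of $\hat h_n=\lfloor h_n/\Delta\rfloor$. Then $|R_N(\Delta)-R^*|\le K$. Indeed, given $\hat h$, each $y_n$ carries information at most $1/2$ about $h$. In the other direction, $S(\hat h_n\mid y_n)\le K$, because $\hat h_n-\lfloor y_n/\Delta\rfloor$ is an integer with bounded second moment. By stationarity,
$$
S(\hat h_0\mid Fx)\le R^*\le\min\{\log(K/\Delta),\Lambda_m\}.\tag{17}
$$

By (8), $\log\det DF$ is $K$-Lipschitz in $\ell^1$. Since $F^{-1}$ contracts $\ell^1$, the usual distortion estimate shows that $\log\rho_N$ is also $K$-Lipschitz in $\ell^1$. The preimages of $z\in[0,1)^N$ are $x^\omega=F^{-1}(z+\omega)$, where $\omega_i$ runs from $0$ to the degree of $f_{a(i)}$ minus one. Their conditional probabilities are
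$$
\mu_\omega(z)=\frac{\rho_N(x^\omega)}{\rho_N(z)\det DF(x^\omega)} .
$$
Changing one $z_i$ or one $\omega_i$ changes $\mu_\omega$ by a bounded factor. So each value of $\omega_i$ has conditional probability in $[c,1-c]$ given the other labels, and
$$
\alpha_-N\le\log(1/\mu_\omega)\le\alpha_+N
$$
for suitable constants. For the weight $\mu$ of the actual point $x$, invariance gives $E\log(1/\mu)=E\log\det DF=\Lambda_m$.

Differentiating (1) gives $N\partial_{z_i}h(x^\omega)=\psi_{a(i)}/J$, and this has bounded derivative in $z_i$. Fix $\kappa>0$ and put $\chi=N(h(x^\omega)-h(x^{\omega'}))$. Say that $\omega,\omega'$ *collide* at $z$ if $|\chi|\le N\Delta$ and $|\partial_{z_i}\chi|\ge\kappa/4$ for some $i$.

Fix $i$ and the other coordinates. Divide the range of $z_i$ into $K/\kappa$ intervals on each of which $\partial_{z_i}\chi$ varies by at most $\kappa/8$. The values of $z_i$ giving a collision through $i$ then have measure at most $KN\Delta/\kappa^2$. The weight $\rho_N\mu_\omega\mu_{\omega'}$ varies by a bounded factor along $z_i$. So the total weight $W_1$ of the preimages colliding with $x$ satisfies
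$$
EW_1\le KN^2\Delta/\kappa^2.\tag{18}
$$

Call site $i$ *blind* if two preimages of $z_i$ under $f_{a(i)}(\cdot,h(x))$ have values of $\psi_{a(i)}$ within $\kappa$. Let $n_b$ be the number of blind sites. Given the other coordinates, $x(i)$ has a bounded density and moves $h$ by only $O(1/N)$. By the hypothesis and compactness, $En_b\le N\varepsilon(\kappa)$ for large $N$, where $\varepsilon(\kappa)\to0$ as $\kappa\to0$.

Label each preimage by $(\lfloor h/\Delta\rfloor,\lfloor NJ\rfloor)$, and let $W$ be the total weight of those sharing the label of $x$. Suppose one of them has a different branch at a site that is not blind. At that site,
$$
|\partial_{z_i}\chi|\ge(\kappa-K\Delta)/2-K/N\ge\kappa/4,
$$
so it collides with $x$. The others have total weight at most $\mu e^{Kn_b}$. Thus
$$
W\le\max(\mu,\Delta)\,e^{Kn_b}(1+W_1/\Delta).
$$
The label has conditional entropy $E\log(1/W)$, and its second component takes at most $2N+1$ values. By (18) and Jensen's inequality,
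$$
S(\hat h_0\mid Fx)\ge E\min\{\alpha N,\log(1/\mu)\}-KN\varepsilon(\kappa)-K\log(N/\kappa).
$$
Combine this with (17), and let $N\to\infty$ and then $\kappa\to0$. ∎

We now give a deterministic system with a positive plateau. Related models with chaotic mean fields were studied in [5]. Let $b=1.5436\ldots$ be the parameter at which the third iterate of $0$ under $1-bu^2$ is the repelling positive fixed point. Extend this map from $[-1,1]$ to a smooth $\Omega:\mathbb R\to[-1,1]$, constant near $\pm\infty$, with $|\Omega'|\le4$. Let $a$ range over any finite set of integers $a\ge26$, and put
$$
\phi(x)=4\cos2\pi x,\qquad f_a(x,u)=\Xi_u(ax),\qquad\Xi_u^{-1}(x)=x+\frac{\Omega(u)}{4\pi}\sin2\pi x .
$$
Then $\gamma\ge\frac23\cdot26-16>1$. The hypothesis of Theorem 3 holds, since $\partial_xf_a$ is the same at all preimages of a point, while the values of $\sin2\pi x$ there coincide only for finitely many points.

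Multiplication by $a$ removes the first two harmonics from a density. The driven density at time $n$ is therefore $1+\frac12\Omega(u_{n-1})\cos2\pi x$, and
$$
m_n=\Omega(u_{n-1}),\qquad C_{nk}=\big(8-\Omega(u_{n-1})^2\big)\delta_{nk}.
$$
The collective dynamics is exactly the quadratic map, which here satisfies the Collet–Eckmann condition. The Lyapunov exponents of all its invariant measures are then bounded below by some $\lambda_*>0$ [15]. So for every limit $\nu$,
$$
\Lambda_C=\int\log|\Omega'(u_0)|\,d\nu\ge\lambda_*,\qquad\sqrt7\le\beta\le\sqrt8 .
$$
The same record thus shows one-dimensional chaos on a plateau above $\Delta_m$, noise-like growth below $\Delta_m$, and $N$-dimensional chaos at exponentially fine resolution.

In summary, the collective Lyapunov exponents have been related by a theorem to a quantity measured in the stationary state of the finite system. The scale $N^{-1/2}$ of [1,2] marks the lower end of the collective plateau, and the crossover there is given by (5). In an unperturbed record of expanding maps, the microscopic entropy is reached only when $\log(1/\Delta)$ is of order $N$.

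Some questions remain. The noiseless logistic model of [1] lies in neither class, and our theorems concern $R_N$ and not the perturbation experiment used there. When several collective exponents are positive, we obtain their sum. Without hyperbolicity we have not shown that the plateau extends to a scale independent of $N$, and we do not show that $\nu$ is unique.

For experiments, (2) requires neither the equations of motion nor a second, perturbed copy of the system. How long a record is needed to estimate it to a given accuracy is a separate problem.

## References

[1] T. Shibata and K. Kaneko, Phys. Rev. Lett. **81**, 4116 (1998); chao-dyn/9805009.

[2] M. Cencini, M. Falcioni, D. Vergni and A. Vulpiani, Physica D **130**, 58 (1999).

[3] K. Kaneko, Phys. Rev. Lett. **65**, 1391 (1990); A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **72**, 1644 (1994).

[4] K. A. Takeuchi, F. Ginelli and H. Chaté, Phys. Rev. Lett. **103**, 154103 (2009).

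[5] C. L. Wormell and G. A. Gottwald, arXiv:1907.13490; C. L. Wormell, arXiv:2109.08080.

[6] R. Cheng, arXiv:2608.25772.

[7] M. Ahmad and M. Tanzi, arXiv:2609.27484.

[8] G. Tenaglia and M. Tanzi, arXiv:2609.05769.

[9] P. Gaspard and X.-J. Wang, Phys. Rep. **235**, 291 (1993). The noise-like appearance of high-dimensional chaos at finite resolution is discussed by M. Cencini, M. Falcioni, E. Olbrich, H. Kantz and A. Vulpiani, Phys. Rev. E **62**, 427 (2000).

[10] C. Liverani, Ann. Math. **142**, 239 (1995); W. Ott, M. Stenlund and L.-S. Young, Math. Res. Lett. **16**, 463 (2009).

[11] P. A. Iglesias, Automatica **37**, 1541 (2001); N. C. Martins and M. A. Dahleh, IEEE Trans. Autom. Control **53**, 1604 (2008).

[12] K. Matsumoto and S.-i. Sasa, arXiv:2609.11340.

[13] D. Ruelle, Ann. Math. **115**, 243 (1982); A. Blumenthal, Discrete Contin. Dyn. Syst. **36**, 2377 (2016).

[14] C. Borgs, J. Chayes and B. Pittel, Random Struct. Algorithms **19**, 247 (2001).

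[15] F. Przytycki, J. Rivera-Letelier and S. Smirnov, Invent. Math. **151**, 29 (2003).
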